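# A short uniform proof that affine friezes satisfy linear recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Scherotzke proved that the frieze sequences of an affine quiver satisfy linear recurrences. Their proof uses cluster categories and treats the affine types one at a time. We give a short elementary proof that covers all affine types, valued or not, and all acyclic orientations at once. A certain determinant of frieze entries is a Laurent polynomial of negative degree, and this forces it to vanish.

## 1. Introduction

### The theorem

Let $C=2I-(a_{ij})$ be an $n\times n$ generalized Cartan matrix of affine type. Thus the $a_{ij}$ are nonnegative integers and $a_{ii}=0$. We use only two standard properties of $C$ [Kac, Ch. 4].

* There is a diagonal matrix $D$ with positive diagonal entries such that $DC$ is symmetric and positive semidefinite. In particular, $a_{ij}>0$ if and only if $a_{ji}>0$.
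* The kernel of $C$ is spanned by a column vector $\delta$ of positive integers with greatest common divisor $1$.

For an affine quiver, $a_{ij}$ is the number of edges between $i$ and $j$, and $\delta$ is the minimal positive imaginary root. Nonsymmetric matrices $C$ correspond to valued quivers.

Fix any acyclic orientation of the diagram, and number the vertices so that $i\to j$ implies $i<j$. The *frieze sequences* $(X^i_k)_{k\ge0}$ in $\mathcal F=\mathbb Q(x_1,\dots,x_n)$ are defined by $X^i_0=x_i$ and
$$
X^i_kX^i_{k+1}=1+\prod_{j<i}(X^j_{k+1})^{a_{ij}}\prod_{j>i}(X^j_k)^{a_{ij}}. \tag{1}
$$

Let $\rho_i$ be the reflection of $\mathbb Z^n$ that replaces the coordinate $v_i$ of a column vector $v$ by $\sum_j a_{ij}v_j-v_i$. It fixes $\delta$ and preserves the form $v^{T}DCv$. So the Coxeter matrix $c=\rho_n\cdots\rho_1$ induces an isometry of the positive definite lattice $\mathbb Z^n/\mathbb Z\delta$. Such an isometry has finite order, which we call $b$. Hence
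$$
c^b=I+\delta\gamma \tag{2}
$$
for some integer row vector $\gamma$. Since $c\delta=\delta$, we have $\gamma\delta=0$.

**Theorem.** *For every vertex $i$ there are $p_0,\dots,p_{\delta_i+1}\in\mathcal F$, not all zero, such that*
$$
\sum_{r=0}^{\delta_i+1}p_r\,X^i_{k+rb}=0\qquad\text{for all }k\ge0 .
$$
*In particular, the frieze sequence at $i$ satisfies a linear recurrence over $\mathcal F$ of order at most $b(\delta_i+1)$.*

### Previous work

Assem, Reutenauer and Smith [ARS] conjectured the existence of such recurrences. Using $SL_2$-tilings, they proved it for types $\tilde A$ and $\tilde D$ and their foldings.

Keller and Scherotzke [KS] proved the conjecture in full. They use the cluster category, the Caldero–Chapoton map, the Caldero–Keller multiplication formula and the representation theory of tame quivers. They then argue separately for $\tilde A$, $\tilde D$ and the exceptional types, and reach the valued types by folding.

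There are also arguments without categories. Fordy–Marsh [FM] and Fordy–Hone [FH] treat type $\tilde A$. Pallister [Pa] obtains the recurrences at the extending vertices of types $\tilde D$ and $\tilde E$ by computing periodic quantities for each diagram. Generalizations of the type $\tilde A$ result appear in [Py] and [GP]. A related question, on the friezes attached to tubes, was recently settled for all affine types [PS] using the theory of theta functions [RS].

### What is new

The contribution of this paper is the proof. It gives the main theorem of [KS], together with its extension to valued quivers, from the two properties of $C$ listed above. It uses no representation theory, no theorem on cluster algebras, no folding and no computation with a particular diagram. To my knowledge it is the first proof without a case analysis.

It also gives the uniform bound $b(\delta_i+1)$ at every vertex. In [KS], the recurrences at the non-extending vertices come from repeatedly taking sums and products of recurrent sequences.

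The idea is to give $x_i$ the degree $\delta_i$. The term $1$ in (1) is then of lower order. By (2), shifting $k$ by $b$ therefore multiplies the top-degree part of any rational function by a monomial that depends only on its degree. Row operations then show that a large enough determinant of frieze entries has negative degree. But a nonzero polynomial in the frieze entries cannot have negative degree. We introduce auxiliary coefficients $z_t$, whose only purpose is to make this last step easy.

## 2. Notation

Read the indices of $a_{ij}$ and $\delta_i$ modulo $n$. For a sequence $u=(u_t)_{t\ge1}$ put
$$
M_t(u)=\prod_{t<s<t+n}u_s^{a_{ts}} .
$$
With $X_{i+kn}=X^i_k$, equation (1) becomes $X_tX_{t+n}=1+M_t(X)$. The equation $C\delta=0$ becomes
$$
\sum_{t<s<t+n}a_{ts}\delta_s=2\delta_t . \tag{3}
$$

**Coefficients.** Let $L=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1},z_1^{\pm1},\dots,z_n^{\pm1}]$, and let $K$ be its field of fractions. Define $x_t,z_t\in K$ for $t>n$ by
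$$
x_tx_{t+n}=z_t+M_t(x),\qquad z_tz_{t+n}=M_t(z)\qquad(t\ge1). \tag{4}
$$
No subtraction occurs, so all these elements are nonzero. Each $z_t$ is a Laurent monomial in $z_1,\dots,z_n$.

Running (4) backwards shows that the $2n$ elements $x_{n+i},z_{n+i}$, for $1\le i\le n$, generate the field $K$. They are therefore algebraically independent. Since the exponents in (4) have period $n$, there is an automorphism $\tau$ of $K$ with
$$
\tau x_t=x_{t+n},\qquad \tau z_t=z_{t+n}\qquad(t\ge1).
$$
Put $\sigma=\tau^b$.

We write monomials as $x^\alpha z^\beta$, with row vectors $\alpha,\beta\in\mathbb Z^n$. On the column of formal logarithms of $z_1,\dots,z_n$, the steps $t=1,\dots,n$ of the second recurrence in (4) act as $\rho_1,\dots,\rho_n$. Hence
$$
\tau(z^\beta)=z^{\beta c}. \tag{5}
$$

**Degree.** The *degree* of $x^\alpha z^\beta$ is $\alpha\delta$. For $f\in L$, let $\deg f$ be the largest degree of a monomial of $f$, with $\deg0=-\infty$. Extend this to $K$ by $\deg(f/g)=\deg f-\deg g$. Then
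$$
\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\le\max(\deg f,\deg g).
$$
For nonzero $f,g\in K$, write $f\sim g$ if $\deg(f-g)<\deg g$. This is an equivalence relation. It respects products and quotients, and it implies $\deg f=\deg g$.

**Weight.** The *weight* of $x^\alpha z^\beta$ is $\alpha\delta+2\beta\delta$. An element of $K$ *has weight* $w$ if it equals $f/g$ with $f,g\in L$, where, for some $e$, all monomials of $f$ have weight $w+e$ and all monomials of $g$ have weight $e$. The elements of weight $w$ form an additive group, and weights add under multiplication. A nonzero element of weight $w$ has degree congruent to $w$ modulo $2$.

By (3), (4) and induction on $t$,
$$
x_t\text{ has weight }\delta_t\text{ and degree }\delta_t,\qquad z_t\text{ has weight }2\delta_t\text{ and degree }0. \tag{6}
$$
The induction uses $\deg M_t(x)=2\delta_t>0=\deg z_t$. The same inequality gives
$$
x_tx_{t+n}\sim M_t(x). \tag{7}
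$$

## 3. Three lemmas

**Lemma 1.** *Every $x_t$ lies in $L$.*

*Proof.* Let $R_t$ be the ring generated by $x_t,\dots,x_{t+2n-1}$ and $z_1^{\pm1},\dots,z_n^{\pm1}$. To compute $x_{n+1},\dots,x_{2n}$ we divide only by $x_1,\dots,x_n$, so $R_1\subset L$. It suffices to show that $x_{t+2n}\in R_t$, because then $R_{t+1}\subset R_t$.

Work in $R_t$ modulo $x_{t+n}$. By (4), $M_t(x)\equiv-z_t$. If $t<s<t+n$ and $a_{ts}>0$, then $a_{st}>0$. So $x_{t+n}$ is a factor of $M_s(x)$, and $x_sx_{s+n}\equiv z_s$. Therefore
$$
-z_tM_{t+n}(x)\equiv M_t(x)M_{t+n}(x)=\prod_{t<s<t+n}(x_sx_{s+n})^{a_{ts}}\equiv M_t(z)=z_tz_{t+n}.
$$
Since $z_t$ is a unit, $x_{t+n}$ divides $z_{t+n}+M_{t+n}(x)$ in $R_t$. The quotient is $x_{t+2n}$. ∎

**Lemma 2.** *The automorphism $\tau$ preserves weight and degree. If $f\in K$ has weight $w$ and degree at most $w-2r$, where $r\in\mathbb Z$, then*
$$
\sigma f-x^{(w-2r)\gamma}z^{r\gamma}f
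$$
*has weight $w$ and degree at most $w-2r-2$.*

*Proof.* By (6), $\tau$ preserves weight. Let $\mu$ be the automorphism of $K$ given by $\mu(x^\alpha z^\beta)=x^{\alpha c}z^{\beta c}$. It preserves degree, because $c\delta=\delta$.

By (7), the $x_t$ satisfy, up to $\sim$, the same recurrence as the $z_t$. With (5), this gives $\tau m\sim\mu m$ for every monomial $m$. Summing over monomials, we get
$$
\deg(\tau f-\mu f)<\deg f=\deg\mu f\qquad(0\ne f\in L).
$$
Taking quotients, we get $\tau f\sim\mu f$ for all nonzero $f\in K$. Hence $\tau$ preserves degree, and $\sigma f\sim\mu^bf$.

By (2), $\mu^b$ multiplies $x^\alpha z^\beta$ by $x^{(\alpha\delta)\gamma}z^{(\beta\delta)\gamma}$. If $f\in L$ has weight $w$ and degree exactly $w-2r$, then all its monomials of top degree have $\alpha\delta=w-2r$ and $\beta\delta=r$. Thus
$$
\sigma f\sim x^{(w-2r)\gamma}z^{r\gamma}f .
$$
Taking quotients, the same holds for every $f\in K$ of weight $w$ and degree exactly $w-2r$.

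The monomial $x^{(w-2r)\gamma}z^{r\gamma}$ has weight and degree $0$, because $\gamma\delta=0$. So the difference in the statement has weight $w$. Its degree is less than $w-2r$: we have just shown this when $\deg f=w-2r$, and it is clear when $\deg f<w-2r$. By parity, its degree is at most $w-2r-2$. ∎

**Lemma 3.** *If $f\neq0$ and both $f$ and $\tau f$ lie in $L$, then $\deg f\ge0$.*

*Proof.* Order the monomials lexicographically, comparing first the exponents of $z_n$, then those of $z_{n-1},\dots,z_1$, and then those of $x_1,\dots,x_n$. Let $\operatorname{lm}(g)$ be the largest monomial of a nonzero $g\in L$, and extend $\operatorname{lm}$ multiplicatively to $K\setminus\{0\}$. If the terms of a sum have distinct leading monomials, the largest of these is the leading monomial of the sum. To see this, clear denominators.

For $1\le i\le n$, induction on $i$ shows that $M_i(x)$ is a Laurent polynomial in $x_1,\dots,x_n,z_1,\dots,z_{i-1}$ only. So $\tau x_i=(z_i+M_i(x))/x_i$ has leading monomial $z_i/x_i$. With (5), this gives
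$$
\operatorname{lm}\big(\tau(x^\alpha z^\beta)\big)=x^{-\alpha}z^{\alpha+\beta c}.
$$
These monomials are distinct for distinct pairs $(\alpha,\beta)$, since $c$ is invertible. Hence $\operatorname{lm}(\tau f)=x^{-\alpha}z^{\alpha+\beta c}$ for some monomial $x^\alpha z^\beta$ of $f$.

So the Laurent polynomial $f$ contains a monomial of degree $\alpha\delta$, and the Laurent polynomial $\tau f$ contains one of degree $-\alpha\delta$. By Lemma 2,
$$
2\deg f=\deg f+\deg\tau f\ge\alpha\delta-\alpha\delta=0 .\qquad∎
$$

## 4. Proof of the theorem

Fix a vertex $i$ and put $d=\delta_i$. Choose any $d+2$ terms $f_0,\dots,f_{d+1}$ of the sequence $(x_{i+kn})_{k\ge0}$, and let
$$
W=\det\big(\sigma^rf_l\big)_{0\le r,\,l\le d+1}.
$$
We show that $W=0$. Define operators $\Delta_r$ on $K$ by
$$
\Delta_0f=f,\qquad \Delta_{r+1}f=\sigma(\Delta_rf)-x^{(d-2r)\gamma}z^{r\gamma}\,\Delta_rf .
$$
By induction, $\Delta_rf=\sigma^rf+\sum_{j<r}\eta_{rj}\,\sigma^jf$, with coefficients $\eta_{rj}\in K$ that do not depend on $f$. Row operations therefore give $W=\det(\Delta_rf_l)$.

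Each $f_l$ has weight $d$ and degree $d$. By Lemma 2 and induction, $\Delta_rf_l$ has weight $d$ and degree at most $d-2r$. Hence
$$
\deg W\le\sum_{r=0}^{d+1}(d-2r)=-(d+2)<0 .
$$
Both $W$ and $\tau W$ are integer polynomials in the $x_t$, so they lie in $L$ by Lemma 1. By Lemma 3, $W=0$.

Now apply the ring homomorphism $L\to\mathcal F$ that sets $z_1=\dots=z_n=1$. It sends every $z_t$ to $1$, so by (4) it sends every $x_t$ to $X_t$. Thus all $(d+2)\times(d+2)$ minors of the matrix
$$
\big(X^i_{k+rb}\big)_{0\le r\le d+1,\ k\ge0}
$$
vanish. Its $d+2$ rows are therefore linearly dependent over $\mathcal F$, which is the assertion of the theorem. ∎

## 5. Two complements

**Integer friezes.** The vanishing of the minors is an identity of Laurent polynomials, so it survives setting $x_1=\dots=x_n=1$. The integer friezes of [ARS] therefore satisfy recurrences of the same shape over $\mathbb Q$.

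**Vertices with $\delta_i=1$.** The same lemmas recover the three-term relation found in [KS] and [Pa].

**Corollary.** *There is $\kappa\in\mathcal F$ such that $X^i_{k+2b}+X^i_k=\kappa X^i_{k+b}$ for all $k\ge0$ and all vertices $i$ with $\delta_i=1$.*

*Proof.* Let $\delta_s=\delta_t=1$, and put $W=x_s\,\sigma x_t-x_t\,\sigma x_s$. Then $W$ has weight $2$, and the row operation above gives $\deg W\le1+(-1)=0$. By Lemma 2 with $w=2$ and $r=1$, the element $\sigma W-z^\gamma W$ has negative degree. By Lemmas 1 and 3, it is zero. Setting $z_1=\dots=z_n=1$ and rearranging gives
$$
\frac{X_{s+2nb}+X_s}{X_{s+nb}}=\frac{X_{t+2nb}+X_t}{X_{t+nb}} .
$$
Let $\kappa$ be this common value. ∎

Keller and Scherotzke also interpret such coefficients through the cluster character $X_\delta$, and they conjecture minimal recurrences. Neither is part of their main theorem, and we do not address them.

## Sources of the ideas

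Formula (2) is classical; see [DR] and [KS]. Lemma 1 is a case of the Laurent phenomenon [FZ1], and its proof reflects the finite generation of acyclic cluster algebras [BFZ]. The $z_t$ are a renormalized form of principal coefficients [FZ2]. The formula $\operatorname{lm}(\tau x_i)=z_i/x_i$ expresses the known fact that one round of source mutations is a maximal green sequence [Ke]. The link between $\delta$ and the growth of friezes appears in [ARS]. Proving rationality by showing that a Hankel-type determinant is too small to be nonzero is the method of Borel and Dwork [Dw]. None of these works is needed to follow the proofs above.
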